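\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{sym}

\title{A short proof of the symbol theorem for volume polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a linear operator preserves volume polynomials whenever its symbol is one. The proof uses only a tower of $\PP^1$-bundles and Bertini's theorem on hyperplane sections, and it works in every characteristic.
\end{abstract}
\maketitle

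\section{Introduction}\label{sec:introduction}

Nef divisors $D_1,\ldots,D_n$ on a $d$-dimensional projective variety $X$ determine the polynomial
\begin{equation}\label{eq:vol}
  \frac{1}{d!}\Big(\big(\textstyle\sum_i x_iD_i\big)^d\Big)_X
  =\displaystyle\sum_{|\alpha|=d}\big(D_1^{\alpha_1}\cdots D_n^{\alpha_n}\big)_X\,
  \frac{x_1^{\alpha_1}\cdots x_n^{\alpha_n}}{\alpha_1!\cdots\alpha_n!},
\end{equation}
where $(\,\cdot\,)_X$ stands for the intersection number. A \emph{volume polynomial} is a limit of positive multiples of polynomials of this form. Volume polynomials are Lorentzian, and Br\"and\'en and Huh \cite{BH}, building on work of Borcea and Br\"and\'en \cite{BB}, proved that an operator preserves Lorentzian polynomials if its \emph{symbol} is Lorentzian. The main theorem of Grund and S\"uss \cite[Theorem~3.1]{GS} is the same statement for volume polynomials.

The difficulty in this theorem is that one has to produce an \emph{irreducible} variety. The argument in \cite{GS} relies on the assertion from \cite{RS} that Schubert polynomials, read as differential operators, preserve volume polynomials. The proof of that assertion had a gap concerning the irreducibility of degeneracy loci, which was closed by Grund, Huh, Micha{\l}ek, S\"uss and Wang \cite{GHMSW}. They first show that all of Aluffi's co-volume polynomials \cite{Aluffi} act as preservers. For this they map two varieties to a product of projective spaces and intersect general translates, using Kleiman's transversality theorem. The intersection may be reducible, so they prove that its components are algebraically equivalent \cite[Lemma~2.1]{GHMSW}. This takes an incidence variety over the automorphism group, a compactification, and a result of \cite{HHMWW} on the components of general fibres. The symbol theorem is then deduced in a further step. This is the only complete proof known to us, and the survey \cite{Huh} takes the same route.

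Here we prove the theorem directly. If $f$ and the symbol of $T$ come from varieties $X$ and $Y$, we write down a tower $P$ of $\PP^1$-bundles over $X\times Y$, with nef divisors $\xi_i$ and $F_j$, such that $T(f)$ is a positive multiple of
\[
  \Big(\xi_1^{\kappa_1+1}\cdots\xi_n^{\kappa_n+1}\cdot\big(\textstyle\sum_j w_jF_j\big)^{e}\Big)_P .
\]
The variety $P$ is irreducible by construction, and the factors $\xi_i$ can be removed one at a time by Bertini's theorem. Group actions, transversality, algebraic equivalence and Schubert or co-volume polynomials play no role.

Section~\ref{sec:preliminaries} contains two classical lemmas, with their proofs, and Section~\ref{sec:preservers} deduces the theorem from them.

Section~\ref{sec:realisable} is a supplement. It shows that the same construction yields the limit-free version of the theorem from \cite{GHMSW}, as well as their result on co-volume polynomials.

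\section{Preliminaries}\label{sec:preliminaries}

We work over a fixed algebraically closed field. Varieties are reduced and irreducible, divisors are Cartier, and a divisor class and its pull-backs are denoted by the same letter. We use the basic rules for intersection numbers \cite[Chapter~2]{Fulton} and two standard facts on a projective variety: intersection numbers of nef divisors are non-negative, and the sum of a nef and an ample divisor is ample \cite{Kleiman}, \cite[Section~1.4]{Lazarsfeld}.

For $\alpha,\kappa\in\NN^n$ the symbols $|\alpha|$, $\alpha!$, $\binom{\kappa}{\alpha}$, $x^\alpha$, $\partial^\alpha$ and $D^\alpha$ have their usual multi-index meaning, and $\RR_\kappa[\underline x]$ is the span of the $x^\alpha$ with $\alpha\leq\kappa$. Let $V^d_n$ be the set of volume polynomials of degree $d$ in $n$ variables. It is closed and stable under positive scaling, and we include the zero polynomial in every degree. Allowing real nef classes in \eqref{eq:vol} gives the same set, as they are limits of rational ample classes.

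We need Bertini's theorem in the following form, valid in all characteristics. Before Section~\ref{sec:realisable} it is applied only to embeddings.

\begin{theorem}[{\cite[Th\'eor\`eme~6.3(4), Corollaire~6.11]{Jouanolou}}]\label{thm:bertini}
Let $P$ be a projective variety and $\varphi\colon P\to\PP^N$ a morphism with $\dim\varphi(P)\geq2$. Then the preimage of a general hyperplane is irreducible.
\end{theorem}

\begin{lemma}\label{lem:cut}
Let $H_1,\ldots,H_r,F_1,\ldots,F_m$ be nef divisors on a projective variety $P$ of dimension $r+e$, where $e\geq 0$, and put $F=\sum_jw_jF_j$. Then $(H_1\cdots H_r\,F^e)_P$ is a volume polynomial in $w_1,\ldots,w_m$.
\end{lemma}

\begin{proof}
For $e=0$ this is a non-negative constant. For $e\geq1$ we use induction on $r$, the case $r=0$ being the definition. If $A$ is ample, then $H_r$ is the limit of the classes $H_r+\frac1\nu A$, each of which has a very ample multiple. Our polynomial is linear in $H_r$, so we may assume that $H_r$ is very ample. By Theorem~\ref{thm:bertini} the cycle of a general member of $|H_r|$ is $c[Z]$ for a variety $Z$ and an integer $c>0$. The polynomial thus equals $c\,(H_1\cdots H_{r-1}F^e)_Z$, and the induction hypothesis applies.
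\end{proof}

\begin{lemma}\label{lem:bundle}
Let $A,B$ be nef divisors on a projective variety $W$. Let $P\to W$ be the $\PP^1$-bundle of rank one quotients of $\OO(A)\oplus\OO(B)$, and let $\xi$ be the class of $\OO_P(1)$. Then $\xi$ is nef, and for $b\in\NN$ and every product $\eta$ of $\dim W-b$ divisors on $W$ we have
\[
  \big(\xi^{b+1}\eta\big)_P=\sum_{a=0}^b\big(A^aB^{b-a}\eta\big)_W .
\]
\end{lemma}

\begin{proof}
The two components of the surjection $\OO(A)\oplus\OO(B)\to\OO_P(1)$ are the homogeneous coordinates on the fibres. Their zero divisors are disjoint sections $S,S'$ of $P\to W$, and
\[
  \xi\sim S+A\sim S'+B.
\]
An irreducible curve cannot lie in both $S$ and $S'$, so one of them has non-negative degree on it. Hence $\xi$ is nef. Next, the geometric series gives
\[
  \xi^{b+1}-A^{b+1}=S\cdot\sum_{a=0}^bA^a\xi^{b-a}.
\]
Multiply by $\eta$. On the left $(A^{b+1}\eta)_P=0$, since all $\dim W+1$ factors come from $W$. On the right we restrict to $S\cong W$, where $\xi|_S\sim(S'+B)|_S=B$.
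\end{proof}

\section{Operators whose symbol is a volume polynomial}\label{sec:preservers}

Let $\kappa\in\NN^n$ and $k=|\kappa|$. Consider a linear map $T\colon\RR_\kappa[\underline x]\to\RR[w_1,\ldots,w_m]$ which is homogeneous of degree $l\in\ZZ$, meaning that every non-zero $T(x^\alpha)$ is homogeneous of degree $|\alpha|+l$. Its \emph{symbol} is
\[
  \Sym_T(w,u)=\sum_{\alpha\leq\kappa}\binom{\kappa}{\alpha}T(x^\alpha)\,u^{\kappa-\alpha}.
\]

\begin{theorem}[{\cite[Theorem~3.1]{GS}, \cite[Corollary~1.13]{GHMSW}}]\label{thm:main}
If $\Sym_T\in V^{k+l}_{m+n}$ and $f\in V^d_n\cap\RR_\kappa[\underline x]$, then $T(f)\in V^{d+l}_m$.
\end{theorem}

\begin{proof}
We may assume $T(f)\neq0$, so that $0\leq d\leq k$ and $e\coloneqq d+l\geq0$. For arbitrary forms $p(x)$ of degree $d$ and $q(w,u)$ of degree $k+l$ put
\[
  \langle p,q\rangle=\sum_{\alpha\leq\kappa,\ |\alpha|=d}(\partial^\alpha p)\cdot(\partial_u^{\kappa-\alpha}q)(w,0).
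\]
Since $(\partial_u^{\kappa-\alpha}\Sym_T)(w,0)=\kappa!\,T(x^\alpha/\alpha!)$, Taylor's formula gives
\begin{equation}\label{eq:pairing}
  \langle f,\Sym_T\rangle=\kappa!\,T(f).
\end{equation}
We show that $\langle p,q\rangle\in V^e_m$ for \emph{all} $p\in V^d_n$ and $q\in V^{k+l}_{m+n}$, with no bound on their degrees in the single variables. The pairing is bilinear, hence continuous. So we may assume that $p$ is the polynomial \eqref{eq:vol} of nef divisors $D_i$ on $X$, and that
\[
  q=\frac1{(k+l)!}\Big(\big(F+\textstyle\sum_iu_iE_i\big)^{k+l}\Big)_Y,\qquad F=\sum_jw_jF_j,
\]
for nef divisors $E_i,F_j$ on a projective variety $Y$ of dimension $k+l$. Then
\begin{align*}
  e!\,\langle p,q\rangle
  &=\sum_{\alpha\leq\kappa,\ |\alpha|=d}(D^\alpha)_X\,(E^{\kappa-\alpha}F^e)_Y
   =\sum_{\alpha\leq\kappa}(D^\alpha E^{\kappa-\alpha}F^e)_{X\times Y}\\
  &=(h_1\cdots h_n\,F^e)_{X\times Y},
  \qquad\text{where } h_i=\sum_{a=0}^{\kappa_i}D_i^aE_i^{\kappa_i-a}.
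\end{align*}
Indeed, a term with $|\alpha|\neq d$ vanishes on $X\times Y$, as it has more than $\dim X$ factors from $X$ or more than $\dim Y$ factors from $Y$.

Now let $P_0=X\times Y$. For $i=1,\ldots,n$ apply Lemma~\ref{lem:bundle} to $D_i$ and $E_i$ on $P_{i-1}$, to obtain a $\PP^1$-bundle $P_i\to P_{i-1}$ with a nef divisor $\xi_i$. By that lemma, our intersection number is unchanged if we pass from $P_{i-1}$ to $P_i$ and replace the factor $h_i$ by $\xi_i^{\kappa_i+1}$. After $n$ steps we arrive at
\begin{equation}\label{eq:main}
  e!\,\langle p,q\rangle=\big(\xi_1^{\kappa_1+1}\cdots\xi_n^{\kappa_n+1}\,F^e\big)_{P_n}.
\end{equation}
Here $P_n$ is a projective variety of dimension $k+n+e$, so the right-hand side is a volume polynomial by Lemma~\ref{lem:cut}.
\end{proof}

\begin{remark}
The identity \eqref{eq:pairing} and the complete homogeneous polynomials $h_i$ appear, in terms of differential operators, in \cite{GS}, which adapts the proof of \cite[Theorem~3.2]{BH}. Lemma~\ref{lem:cut} is the usual first step towards the Khovanskii--Teissier inequalities, see \cite[Section~1.6]{Lazarsfeld}. Lemma~\ref{lem:bundle} is the classical computation of the Segre classes of a split bundle, compare \cite[Chapter~3]{Fulton}. Projective bundles have often been used to turn characteristic classes into products of nef divisors, for instance in \cite{BEST,CidRuiz,NW}. The last of these papers obtains volume polynomials in this way, taking the preservation theorem of \cite{GHMSW} as an input. What we add is formula \eqref{eq:main}, which shows that this device alone proves the symbol theorem.
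\end{remark}

\section{Realisable volume polynomials and co-volume polynomials}\label{sec:realisable}

For applications to algebraic matroids one wants to avoid limits.

\begin{definition}[{\cite[Definition~1.1]{GHMSW}}]
A volume polynomial is \emph{realisable} if it is a non-negative rational multiple of a polynomial \eqref{eq:vol} in which every $D_i$ is semiample, that is, has a base point free positive multiple.
\end{definition}

Formula \eqref{eq:main} is exact, so the main task is to remove the perturbation from the proof of Lemma~\ref{lem:cut}.

\begin{lemma}\label{lem:cut-exact}
If all divisors in Lemma~\ref{lem:cut} are semiample, then $(H_1\cdots H_r\,F^e)_P$ is realisable.
\end{lemma}

\begin{proof}
We use induction on $r$ again. Let $r\geq1$. After normalising $P$ and scaling $H_r$ we may assume that $P$ is normal and that $H_r$ is the pull-back of the hyperplane class under some $\varphi\colon P\to\PP^N$. If $\varphi$ is constant, the polynomial is zero. Otherwise it suffices to find an effective divisor with irreducible support which is numerically equivalent to a positive rational multiple of $H_r$, for then we can restrict to its support as before.

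If $\dim\varphi(P)\geq2$, Theorem~\ref{thm:bertini} provides one. If $\varphi(P)$ is a curve, let $P\to C\to\varphi(P)$ be the Stein factorisation. As $P$ is normal, $C$ is a smooth curve whose function field is algebraically closed in that of $P$. Therefore a general fibre of $P\to C$ is irreducible \cite[4.5.9 and 9.7.7]{EGA}. This fibre will do, because $H_r$ is the pull-back of a divisor of positive degree on $C$.
\end{proof}

\begin{theorem}[{\cite[Theorem~1.12]{GHMSW}}]\label{thm:exact}
If $\Sym_T$ and $f$ in Theorem~\ref{thm:main} are realisable, then so is $T(f)$.
\end{theorem}

\begin{proof}
Suppose that $\nu A$ and $\nu B$ in Lemma~\ref{lem:bundle} are base point free. Then the base locus of $\nu\xi\sim\nu S+\nu A\sim\nu S'+\nu B$ lies in $S\cap S'=\emptyset$. So if the $D_i$, $E_i$ and $F_j$ are semiample, then all divisors in \eqref{eq:main} are semiample. By Lemma~\ref{lem:cut-exact}, $\langle p,q\rangle$ is realisable whenever $p$ and $q$ are, and we conclude with \eqref{eq:pairing}.
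\end{proof}

Finally, we recover the result from which the symbol theorem is derived in \cite{GHMSW}. A form $s=\sum_\alpha\lambda_\alpha x^\alpha\in\RR_\kappa[\underline x]$ is a \emph{(realisable) co-volume polynomial} if
\[
  s^\vee=\sum_\alpha\lambda_\alpha\frac{x^{\kappa-\alpha}}{(\kappa-\alpha)!}
\]
is a (realisable) volume polynomial.

\begin{corollary}[{\cite[Theorem~3.5]{GS}, \cite[Theorem~1.3]{GHMSW}}]
If $s$ is a (realisable) co-volume polynomial, then $s(\partial)$ preserves (realisable) volume polynomials.
\end{corollary}

\begin{proof}
Let $f$ be a (realisable) volume polynomial. We may assume $\deg f\geq\deg s$. Listing each divisor twice shows that $q(w,u)=f(w+u)$ is a (realisable) volume polynomial too. By the proofs of Theorems~\ref{thm:main} and~\ref{thm:exact}, so is
\[
  \langle s^\vee,q\rangle=\sum_{\alpha\leq\kappa}\lambda_{\kappa-\alpha}\,\partial^{\kappa-\alpha}f(w)=s(\partial)f. \qedhere
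\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aluffi}
P.~Aluffi, \emph{Lorentzian polynomials, Segre classes, and adjoint polynomials of convex polyhedral cones}, Adv. Math. \textbf{437} (2024), arXiv:2304.02043.

\bibitem{BEST}
A.~Berget, C.~Eur, H.~Spink and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. \textbf{233} (2023), 951--1039.

\bibitem{BB}
J.~Borcea and P.~Br\"and\'en, \emph{The Lee--Yang and P\'olya--Schur programs. I. Linear operators preserving stability}, Invent. Math. \textbf{177} (2009), 541--569.

\bibitem{BH}
P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem{CidRuiz}
Y.~Cid-Ruiz, \emph{Mixed Segre zeta functions and their log-concavity}, arXiv:2507.06424.

\bibitem{Fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 2 and 3, Publ. Math. IH\'ES \textbf{24} (1965) and \textbf{28} (1966).

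\bibitem{GHMSW}
L.~Grund, J.~Huh, M.~Micha{\l}ek, H.~S\"uss and B.~Wang, \emph{Linear operators preserving volume polynomials}, arXiv:2506.22415.

\bibitem{GS}
L.~Grund and H.~S\"uss, \emph{Linear operators preserving volume polynomials}, arXiv:2503.18146.

\bibitem{HHMWW}
D.~Huang, J.~Huh, M.~Micha{\l}ek, B.~Wang and S.~Wang, \emph{Realizations of homology classes and projection areas}, preprint, 2025.

\bibitem{Huh}
J.~Huh, \emph{Volume polynomials}, arXiv:2601.13249.

\bibitem{Jouanolou}
J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. \textbf{42}, Birkh\"auser, 1983.

\bibitem{Kleiman}
S.~L.~Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. (2) \textbf{84} (1966), 293--344.

\bibitem{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{NW}
K.-H.~Nguyen-Dang and Z.~Wang, \emph{Chern flow and Chern moment algebras}, arXiv:2609.02850.

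\bibitem{RS}
J.~Ross and H.~S\"uss, \emph{Diagonalizations of denormalized volume polynomials}, arXiv:2502.13305.

\end{thebibliography}
\end{document}
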